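\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\tO}{\widetilde O}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Nearly linear time suffices for the geometric measure\\
of entanglement of symmetric $d$-qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm that finds the spectral norm of any $d$-mode
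complex symmetric tensor in two variables, within relative error $2^{-e}$, in
$\tO(de)$ bit operations. This is optimal up to logarithmic factors, and improves
the bound $\tO(d^8+d^2e)$ of Friedland and Wang. The proof rests on a count of the
nearly parabolic fixed points of a rational map. For a fixed number $n>2$ of
variables we obtain the bound $d^{n-1}(e+\log d)^{O(n)}$, in which the exponent
of $d$ is optimal.
\end{abstract}

\section{Introduction}

The largest singular value of a matrix can be found quickly and to any desired
precision. Its analog for tensors, the spectral norm, is NP-hard to compute
\cite{HL13}. It is nevertheless needed in quantum information theory, where it
is the largest overlap of a state with a product state, and so determines the
geometric measure of entanglement.

Symmetric states are more tractable. The space $\rS^d\C^n$ of $d$-mode symmetric
tensors on $\C^n$ has dimension $N=\binom{n+d-1}{d}$, and a symmetric $d$-qubit
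is described by only $d+1$ amplitudes. To write these amplitudes with $e$ binary
digits takes about $de$ bits. One may ask how much more than this it costs to
find $e$ digits of the spectral norm.

States with nonnegative amplitudes were treated in \cite{CXZ10}, and many examples
with $d\le 12$ were computed in \cite{AMM10}. For convergent hierarchies that
apply to general states see \cite{WRG26}. Friedland and Wang \cite{FW16} showed
that, outside an exceptional family, the spectral norm of $\cS\in\rS^d\C^2$ is
determined by the roots of a polynomial of degree at most $(d-1)^2+1$, and
concluded that it is computable in polynomial time. The best bounds known to us
are in their later paper \cite{FW20}. For Gaussian integer entries of $\tau$ bits
and relative error $2^{-e}$, these bounds are
\[
\tO\big(d^2(d^4\max(d^2,\tau)+e)\big)\ \text{ for } n=2,\qquad
\tO\big((\tau+e)d^{8n}\big)\ \text{ for fixed } n>2 .
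\]
The second algorithm is deterministic for generic tensors and randomized in
general.

Our main result, Theorem \ref{thm:main}, replaces the first bound by
$\tO(d(\tau+e))$. If the amplitudes are given by their binary digits, the bound
is $\tO(de)$. There is no exceptional family and no dependence on a condition
number. For $e\ge C\log d$ every deterministic algorithm must read $\Omega(de)$
digits, so only logarithmic factors remain to be improved. The polynomial of
\cite{FW16} has about $d^2$ coefficients, and our algorithm never forms it.

The algorithm covers the relevant part of the Bloch sphere by cells, and reduces
the problem in each cell to one real variable. The work in a cell depends on how
flat the resulting function is. The main point is that the total flatness of the
cells is $\tO(d)$, apart from a few cells that can be handled separately. We
deduce this from the fact that the rational map of degree at most $(d-1)^2$
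introduced in \cite{FW16} has only $O(d)$ critical values. The use of complex
dynamics to turn a quadratic count into a linear one is due to Khavinson and
\'Swi\c{a}tek \cite{KS03} and Khavinson and Neumann \cite{KN06}. Their count
concerns nonrepelling fixed points, whereas we must also count slightly repelling
ones. Our numerical tools are the factorization algorithm of Pan \cite{Pan02} and
the evaluation algorithm of Moroz \cite{Mor21}. From \cite{Mor21,IM23} we also
take the idea of replacing a polynomial by local approximations whose degree
depends on the precision.

For fixed $n>2$ a simpler argument gives a deterministic algorithm of complexity
$d^{n-1}(e+\log d)^{O(n)}$ for all tensors. This lowers the exponent of $d$ from
$8n$ to the optimal value $n-1$, but its dependence on $e$ is worse than in
\cite{FW20}. We consider only the complex spectral norm. The constants have not
been optimized, and the algorithms have not been implemented.

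The paper is organized as follows. In \S\ref{sec:eval} we fix the model of
computation, show how to evaluate a binary form at many points, and prove the
lower bound. In \S\ref{sec:crit} we relate critical points to fixed points and
count the nearly parabolic fixed points of a rational map. We also observe that
\cite{KN06} settles a conjecture of Aulbach on closest product states. In
\S\ref{sec:zeros} we locate the zeros of an analytic function from few of its
values. The main theorem is in \S\ref{sec:main}. Its proof uses the bound on
flatness, which is established in \S\ref{sec:flat}. The case $n>2$ is treated in
\S\ref{sec:n}.

\section{Spectral norm, precision and evaluation}\label{sec:eval}

Let $n,d\ge2$. We identify $\cS\in\rS^d\C^n$ with the form
\[
f(\x)=\sum_{i_1,\dots,i_d}\cS_{i_1,\dots,i_d}x_{i_1}\cdots x_{i_d}
=\sum_{j_1+\dots+j_n=d}a_{\bj}\binom{d}{\bj}^{1/2}\x^{\bj}.
\]
The \emph{amplitudes} $a_{\bj}$ are the coordinates of $\cS$ in the orthonormal
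Dicke basis, so $\|\cS\|^2=\sum|a_{\bj}|^2$. By Banach's theorem \cite{Ban38} the
spectral norm is
\[
M=\|\cS\|_\sigma=\max_{\|\x\|=1}|f(\x)|.
\]
The mean of $|f|^2$ on the unit sphere is $\|\cS\|^2/N$. Hence
$\|\cS\|/\sqrt N\le M\le\|\cS\|$. If $\|\cS\|=1$, the geometric measure of
entanglement is $\sqrt{2(1-M)}$, or $-\log M^2$ in logarithmic form.

We assume that $1/2\le\|\cS\|\le1$, and that an algorithm can read the binary
digits of the real and imaginary parts of the amplitudes.

\begin{defn}
An algorithm \emph{computes $\|\cS\|_\sigma$ with precision $e$} if it returns a
number $\lambda$ and a nonzero vector $\x$ such that $|\lambda-M|\le2^{-e}M$ and
$|f(\x)|\ge(1-2^{-e})M\|\x\|^d$.
\end{defn}

The letter $e$ always denotes the precision, $\log$ is the binary logarithm, and
$D(z,s)$ is an open Euclidean disc. The notation $\tO$ hides a fixed power of the
logarithm of the parameters. Until \S\ref{sec:n}, the letters $c,C$ and the
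symbols $O$, $\asymp$ refer to positive absolute constants. To compute a number
\emph{to $b$ bits} is to compute it with absolute error at most $2^{-b}$.
Arithmetic operations and elementary functions of $b$-bit numbers cost $\tO(b)$.

We use three known facts. In the first two, $P$ is a polynomial of degree at most
$k$, and the sum $\|P\|_1$ of the moduli of its coefficients is at most $2^b$.
\begin{itemize}
\item[(E)] The values of $P$ at $K$ points of the closed unit disc can be computed
to $b$ bits in $\tO((k+K)b)$ bit operations \cite[Theorem 2]{Mor21}.
\item[(F)] If $b\ge k$, then in $\tO(kb)$ bit operations one can compute
$\widetilde P(t)=\alpha\prod_{i=1}^{2k}(t-\zeta_i)$, in factored form, with
$\|P-\widetilde P\|_1\le2^{-b}$.
\item[(I)] Let $g$ be holomorphic with $|g|\le A$ on $D(0,R)$, where $R\ge2$. Its
interpolant $P$ at the $k$-th roots of unity satisfies $\|P\|_1\le2A$, and
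$|g-P|\le4AR^{-k}$ on the closed unit disc. If $k$ is a power of two, the fast
Fourier transform finds $P$ to $b$ bits in $\tO(k(b+\log(2+A)))$ bit operations.
\end{itemize}
The estimates in (I) follow from Cauchy's inequalities. Pan's theorem
\cite{Pan02}, as stated in \cite[Theorem 2]{MSW15}, factors a polynomial of degree
$k$ with all roots in the unit disc, with relative error $2^{-b}$ in
$\|\cdot\|_1$, in $\tO(kb)$ bit operations, provided that $b\ge k\log k$. To
obtain (F), note that the roots of $P+2^{-b-1}t^{2k}$ have modulus at most
$2^{(2b+1)/k}$. Rescaling them into the unit disc costs $O(b)$ additional bits.

The next lemma adapts (E) to the Dicke basis. See \cite{IM23} for related
approximations on annuli.

\begin{lemma}\label{lem:eval}
Let $n=2$ and $b\ge\log d$. The values of $f$ at $K$ unit vectors can be computed
to $b$ bits in $\tO((d+K)b)$ bit operations.
\end{lemma}

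\begin{proof}
The form $f$ is $d$-Lipschitz on the unit ball, so $O(b)$ bits of each vector
suffice. By symmetry we consider the vectors $(x_0,x_1)$ for which $z=x_1/x_0$
satisfies $|z|\le2$. Put
\[
\beta_k(s)=\binom dk^{1/2}s^k(1+s^2)^{-d/2},\qquad
\mu(s)=\frac{ds^2}{1+s^2},\qquad s_j=j\sqrt{b/d}.
\]
The numbers $\beta_k(s)^2$ form a binomial distribution with mean $\mu(s)$. On
$[s_j,s_{j+1}]$ this mean is at most $(j+1)^2b$ and varies by at most $(2j+1)b$.
Bernstein's tail inequality and the Cauchy--Schwarz inequality therefore give a
range $k_0\le k\le k_1$ with the following properties. For all
$s\in[s_j,s_{j+1}]$ it lies within $O((j+1)b)$ of $\mu(s)$, and for $|z|=s$ the
terms of $f$ outside it contribute at most $2^{-b-1}$. For $j=0$ we take $k_0=0$.
Up to an explicit factor of modulus one, the remaining sum is
\[
\frac{\beta_{k_0}(|z|)}{\beta_{k_0}(s_{j+1})}\,P_j(z/s_{j+1}),\qquad
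P_j(t)=\sum_{k=k_0}^{k_1}a_k\beta_k(s_{j+1})t^{k-k_0},\qquad \|P_j\|_1\le1.
\]
Since $(\ln\beta_{k_0})'(s)=(k_0-\mu(s))/s$, the ratio in front is at most
$2^{O(b)}$. It thus suffices to evaluate $P_j$ to $O(b)$ bits. Each coefficient
and each ratio costs $\tO(b)$ in floating point arithmetic, the binomial
coefficients being tabulated once. The sum of the degrees of the $P_j$ with
$s_j\le2$ is $O(d)$. (If $b>d$ there are $O(1)$ of them, each of degree at most
$d$.) Now apply (E).
\end{proof}

\begin{prop}\label{prop:lower}
Let $e\ge2\log N+C$. A deterministic algorithm that computes the spectral norm on
$\rS^d\C^n$ with precision $e$ reads at least $cNe$ digits of some input.
\end{prop}

\begin{proof}
Among the tensors of norm one with nonnegative amplitudes, let $\cS$ minimize
$\|\cS\|_\sigma/\sum a_{\bj}$. Let $t\in[1/2,3/4]$ and $2\le i\le e-\log N-3$.
Suppose that the $i$-th digit of an amplitude of $t\cS$ is $0$, and change it to
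$1$. The new input is admissible. By minimality, the spectral norm grows by a
factor of at least $1+2^{-i}/\sqrt N\ge1+2^{3-e}$. No answer is correct for both
inputs, so the algorithm reads this digit of $t\cS$. Now choose $t$ uniformly at
random. For each amplitude, and all but $O(1)$ positions $i$, the $i$-th digit is
$0$ with probability at least $1/3$. So for some $t$ at least $cNe$ digits are
read.
\end{proof}

\section{Critical points and fixed points of rational maps}\label{sec:crit}

From now until \S\ref{sec:n} we let $n=2$, and identify the lines in $\C^2$ with
the Riemann sphere $\hC$. A \emph{chart} is the coordinate $z=x_1/x_0$ after a
unitary change of variables. It is \emph{centered at} $p$ if $z(p)=0$. The chordal
distance $\rho(z,w)=|z-w|/\sqrt{(1+|z|^2)(1+|w|^2)}$ does not depend on the chart.
Its balls are denoted by $B(p,s)$. Let $X\subset\hC$ be the set of zeros of $f$.
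In a chart put $\phi(z)=f(1,z)$ and
\begin{equation}\label{eq:r}
h(z)=\frac{|\phi(z)|}{(1+|z|^2)^{d/2}},\qquad
r=\frac{\phi'}{d\phi-z\phi'},\qquad\text{so that}\qquad
\frac{\phi'}{\phi}=\frac{d\,r}{1+zr}.
\end{equation}
The function $h$ does not depend on the chart, and $\max h=M$. This and the
Schwarz lemma give
\begin{equation}\label{eq:growth}
|\phi(z)|\le M\exp(d|z|^2/2),\qquad
|\phi(z)-\phi(0)|\le3M\sqrt d\,|z|\quad\text{for }|z|\le d^{-1/2}.
\end{equation}
A bar over a function conjugates its coefficients. Define
\[
T(z)=\overline{r(z)},\qquad H=T\circ T=\bar r\circ r,\qquad
\Delta(z)=\rho(H(z),z).
\]
The map $T$ is induced by $\x\mapsto\overline{\nabla f(\x)}$, so $T$, $H$ and
$\Delta$ do not depend on the chart. The maps $r$ and $H$ were introduced in
\cite{FW16}. The polynomial equation of that paper comes from $H(z)=z$, and its
exceptional family is the case where $H$ is the identity.

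A zero of $f$ of multiplicity $k$ is a common zero of the two partial derivatives
of multiplicity $k-1$. Hence $\deg r=|X|-1\le d-1$. A critical value of $H$ is a
critical value of $T$ or the image of one under $T$. So $H$, if not constant, has
fewer than $4d$ critical values.

The following direct consequence of \cite{KN06} is not needed later, but it
explains why a linear bound can be expected.

\begin{prop}\label{prop:max}
Let $d\ge3$, and assume that no unitary change of variables makes $f$ a monomial.
Then $h$ has at most $2d-4$ local maxima.
\end{prop}

\begin{proof}
In a chart centered at a local maximum we have $r(0)=0$ and
\[
\ln h(z)=\ln h(0)+\tfrac d2\big(\Re(r'(0)z^2)-|z|^2\big)+O(|z|^3).
\]
So a local maximum is a fixed point of $T$ with $|r'|\le1$. If $\deg r\ge2$, there
are at most $2\deg r-2$ such points \cite[Proposition 1]{KN06}. Otherwise $|X|=2$,
and in a suitable chart $\phi$ is a multiple of $z^k(1-\beta z)^{d-k}$, with
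$\beta>0$ and $0<k<d$. The fixed points of $T$ then satisfy
$(d-k)|z|^2=k-d\beta z$, and this equation has two solutions.
\end{proof}

For $d\ge3$ every closest product state of a symmetric state is symmetric
\cite{HKW09}. Hence a symmetric $d$-qubit that is not a rotated Dicke state has at
most $2d-4$ closest product states. This was proved for nonnegative amplitudes in
\cite{AMM10} and conjectured in general in \cite[Conjecture 23]{Aul11}. Counts of
critical points of Hermitian distance functions are studied more generally by
Furch\`i \cite{Fur25}.

The count in \cite{KN06} rests on Fatou's theorem, which says nothing about
repelling fixed points. The next theorem covers all multipliers near $1$.

\begin{theorem}\label{thm:fix}
Let $G$ be a nonconstant rational map. Let $V\subset\C$ be a set of $K$ points
that contains $G(\infty)$ and all finite critical values of $G$, and contains no
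fixed point of $G$. Put $\delta(z)=\dist(z,V)$. Then for $R\ge2$ the number of
points $z\in\C$ with
\[
G(z)=z,\qquad |G'(z)-1|\le1/10,\qquad 1/R\le\delta(z)\le R
\]
is $O(K\log R)$.
\end{theorem}

\begin{proof}
Put $v(z)=G(z)-z$ and $Y=\C\setminus V$. For $z\in Y$ let $D_z$ be the closed disc
with center $z$ and radius $\delta(z)/100$. We call these discs \emph{small}. The
function $\mu(z)=\max_{D_z}|v|/\delta(z)$ is continuous from $Y$ to $[0,\infty]$.
Let $\mu_0=10^{-3}$.

\emph{1. Continuation.} Write $\delta=\delta(z)$, and suppose that
$|v(z)|\le\delta/10$ and $|v'(z)|\le1/10$. This holds at the points to be counted,
and by Cauchy's inequality it holds if $\mu(z)\le\mu_0$. The disc
$D(G(z),0.9\delta)$ misses $V$. So the branch of $G^{-1}$ that sends $G(z)$ to $z$
is holomorphic and univalent on it. By Koebe's one-quarter theorem its image
contains $D(z,\delta/5)$. Therefore
\begin{equation}\label{eq:koebe}
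v\text{ is holomorphic and }|v|\le2\delta\text{ on }D(z,\delta/5).
\end{equation}
If $\mu(z)\le\mu_0$ and $z'\in D_z$, then $D_{z'}\subset D(z,\delta/40)$, and the
three circles theorem gives $\mu(z')\le C\mu(z)^{1/2}$. Applying this a bounded
number of times, we obtain:
\begin{itemize}
\item[($*$)] If $\delta\ge s/2$ on a circle of radius $s$, and $\mu\ge\mu_0$ at one
of its points, then $\mu\ge c$ on the whole circle.
\end{itemize}

\emph{2. A thick--thin decomposition.} We claim that there are $O(K)$ annuli
$\{\alpha<|z-a|<\beta\}$, with $a\in V$ and $0\le\alpha<\beta\le\infty$, with the
following properties. On each of them $\delta(z)\ge|z-a|/2$ and
$\delta(z)\notin[1/R,R]$. The set $Y_0$ of points of $Y$ that lie in none of them
is covered by $O(K\log R)$ small discs.

Call a nonempty $V'\subseteq V$ a cluster if $\dist(V',V\setminus V')>\diam V'$,
the distance to the empty set being infinite. Two clusters are nested or disjoint,
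so there are fewer than $2K$ of them. For each cluster choose $a\in V'$ and form
the possibly empty annulus
\[
2\diam V'<|z-a|<\tfrac12\dist(V',V\setminus V').
\]
On it $|z-a|/2\le\delta(z)\le|z-a|$. Delete from it the part where
$1/R\le|z-a|\le2R$, which is covered by $O(\log R)$ small discs. At most two
annuli are left, and these are the annuli of the claim.

It remains to cover the points $z\in Y$ that lie in none of the original annuli.
For such a point, $V\cap D(z,10\delta)$ has diameter at least $\delta/10$, since
otherwise it would be a cluster whose annulus contains $z$. List $V$ as
$w_1,\dots,w_K$, choosing each $w_j$ as far as possible from its predecessors. Let
$\sigma_j$ be its distance from them, with $\sigma_1=\infty$. Every point of $V$
is within $\delta/30$ of some $w_j$ with $\sigma_j\ge\delta/30$. So two distinct
such points lie in $D(z,11\delta)$, and the later one satisfies
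$\delta/30\le\sigma_j\le22\delta$. Thus $z$ lies in one of the sets
\[
\{z:\ |z-w_j|\le330\sigma_j,\ \delta(z)\ge\sigma_j/22\},\qquad 2\le j\le K.
\]
Each of these is covered by $O(1)$ small discs, and the claim follows.

\emph{3. The count.} The points to be counted lie in $Y_0$. If one of them has
$\mu(z)>\mu_0$, then by \eqref{eq:koebe} and Jensen's formula $v$ has $O(1)$ zeros
in $D(z,\delta(z)/40)$. This disc contains every small disc that contains $z$. So
there are $O(K\log R)$ such points.

The others lie in $W=\{z\in Y:\mu(z)\le\mu_0\}$. This set is compact, because
$|v|/\delta$ tends to $\infty$ at each point of $V$ and to $1$ at $\infty$.
Consider each annulus of part 2 that contains a point with $\mu\ge\mu_0$. Let
$\alpha'$ and $\beta'$ be the infimum and the supremum of $|z-a|$ over such points,
and remove $\{\alpha'<|z-a|<\beta'\}$ from $W$. What remains is a compact set
$E\supseteq W\cap Y_0$.

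A point of $\partial E$ either lies on one of the $O(K)$ circles $|z-a|=\alpha'$,
$|z-a|=\beta'$, or has $\mu=\mu_0$ and lies in $Y_0$. Hence $\partial E$ is covered
by $O(K\log R)$ small discs, and by ($*$) we have $c\le\mu\le\mu_0$ on it. Take a
maximal family of points $z_i\in\partial E$ whose small discs are disjoint. It has
$O(K\log R)$ members. The discs $B_i=D(z_i,\delta(z_i)/40)$ cover $\partial E$, and
the doubled discs $2B_i$ have bounded overlap.

Let $\chi_i$ be a rescaled copy of a fixed smooth function with values in $[0,1]$,
equal to $1$ on $B_i$ and supported in $2B_i$. Put $\chi=1$ on $E$ and
$\chi=1-\prod(1-\chi_i)$ off $E$. Then $\chi$ is smooth, has compact support in
$Y$, and $v$ is holomorphic near this support. By Green's formula, $2\pi$ times
the number of zeros of $v$ in $E$ is at most
\[
\int\ln|v|\,\nabla^2\chi
=\int\ln\frac{|v|}{\delta}\,\nabla^2\chi-\int\nabla\ln\delta\cdot\nabla\chi .
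\]
Both integrands vanish outside $\bigcup 2B_i$. On $2B_i$ we have
$|\nabla\ln\delta|\le1/\delta$, $|\nabla\chi|=O(1/\delta)$ and
$|\nabla^2\chi|=O(1/\delta^2)$. The subharmonic function $\ln(|v|/\delta(z_i))$ is
at most $\ln2$ on $D(z_i,\delta(z_i)/5)$ and at least $\ln c$ at a point of
$D_{z_i}$. By the sub-mean value inequality, its absolute value has mean $O(1)$
on $2B_i$. So each disc contributes $O(1)$.
\end{proof}

\section{Real zeros of an analytic function}\label{sec:zeros}

Call $g$ \emph{admissible} if it is holomorphic on $D(0,16)$, is real on the real
axis, and satisfies $|g|\le1/2$. Its \emph{flatness} is
\[
m(g)=-\log\max_{|t|\le1}|g(t)|\in[1,\infty].
\]
Direct interpolation to $L$ bits uses about $L$ values of $g$. The next lemma
shows that about $m(g)$ values are enough to locate the zeros. The first part of
its proof is a variant of Cartan's lemma.

\begin{lemma}\label{lem:zoom}
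Let $g$ be admissible, let $L\ge2$, and put $m=\min(m(g),L)$. Without knowing $m$,
one can find $\tO(m)$ closed intervals in $[-1,1]$ on which $|g|\le2^{-L}$, and
which cover all zeros of $g$ in $(-1,1)$. The algorithm has $O(\log L)$ rounds.
Each round asks for $\tO(m)$ values of $g$ in the closed unit disc, to $O(L)$ bits,
and makes $\tO(mL)$ further bit operations.
\end{lemma}

\begin{proof}
For an integer $1\le\nu<L$ put $E_\nu=\{t\in[-1,1):|g(t)|\le2^{-\nu}\}$. A dyadic
interval of level $s$ is a half-open interval obtained from $[-1,1)$ by $s$
bisections. We use the levels $0\le s\le\nu$, and give an interval of level $s$
the weight $\lceil\nu/(s+1)\rceil$.

\emph{1. The set $E_\nu$ has a dyadic cover of total weight $O(m\log^2(2m))$.}
If $\nu\le Cm$, use $[-1,1)$. Otherwise $m=m(g)$, so $|g(t_0)|=2^{-m}$ for some
$|t_0|\le1$. By Jensen's formula $g$ has $k=O(m)$ zeros $\zeta_i$ in $|t|\le4$.
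The quotient $g/\prod(t-\zeta_i)$ has no zeros there. Its modulus is at most $1$
on $|t|\le6$, and at least $2^{-m}5^{-k}$ at $t_0$. By Harnack's inequality its
modulus is at least $2^{-O(m)}$ on $[-1,1]$.

Let $t\in E_\nu$, and let $\delta_1\le\dots\le\delta_k$ be its distances from the
zeros. If $C$ is large, then
\[
\frac\nu2\le\sum_{i=1}^k\log^+\frac1{\delta_i}
\le\sum_{j\in\{1,2,4,\dots\},\ j\le k}j\log^+\frac1{\delta_j}.
\]
So for some power of two $j\le k$ we have $\delta_j\le2^{-s_j}$, where
$s_j=\lfloor\nu/(2j\log(2k))\rfloor$. Hence $t$ lies in an interval of level $s_j$
that has at least $j$ zeros within distance $2^{-s_j}$. There are at most $3k/j$
such intervals, each of weight at most $2j\log(2k)+1$. Now sum over $j$.

\emph{2. The rounds.} For $\nu=1,2,4,\dots$ we construct a union $A_\nu$ of
$\tO(m)$ closed intervals that covers the zeros in $(-1,1)$, and on which
$|g|\le2^{-\nu}$. We start with $A_1=[-1,1]$ and stop when $\nu\ge L$.

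Given $A_\nu$, find a dyadic cover of $A_\nu\setminus\{1\}$ of least weight, by
the following recursion. An interval that misses $A_\nu$ needs no cover.
Otherwise, an interval that has level $\nu$ or lies in $A_\nu$ is best covered by
itself, since its weight is at most the sum of the weights of its halves. Any
other interval contains an endpoint of $A_\nu$, and we compare its weight with the
sum of the optimal weights for its halves. The recursion follows the binary digits
of the endpoints and costs $\tO(m\nu)$. By part 1 the cover has weight $\tO(m)$.

Consider an interval of the cover, with midpoint $t_1$, level $s$ and weight $w$.
Put $\epsilon=2^{-2\nu-5}$, and let $k$ be a power of two in $[5w,10w]$. The
function $g(t_1+2^{-s}t)$ is bounded by $1/2$ on $D(0,2^{s+3})$. By (I), $k$ values
of $g$ yield a real polynomial $P$ of degree less than $k$ that is within
$\epsilon/8$ of this function on $[-1,1]$. For each
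$\beta\in\{\pm\epsilon,\pm16\epsilon\}$, use (F) to find $\widetilde P_\beta$ with
\[
\|P-\beta-\widetilde P_\beta\|_1\le4^{-k}\epsilon/16 .
\]
Cut $[-1,1]$ into closed pieces at the real parts of all the roots found.

We claim that on no piece does $P$ take both a value $\le\beta-\epsilon/2$ and a
value $\ge\beta+\epsilon/2$. Suppose it does, at $t'$ and $t''$. Then
$P(t_0)=\beta$ at some $t_0$ between them. Let $\zeta$ be a root of
$\widetilde P_\beta$ nearest to $t_0$. On the disc $|t-t_0|\le|\zeta-t_0|$ each of
the $2k$ linear factors is at most twice as large as at $t_0$. So
$|\widetilde P_\beta|\le\epsilon/16$ there, and the disc contains neither $t'$ nor
$t''$. Thus $\Re\zeta$ lies strictly between $t'$ and $t''$, a contradiction.

Using (E), evaluate $P$ within $\epsilon/2$ at one endpoint of each piece. Keep
the piece if the result has modulus at most $2\epsilon$. By the claim with
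$\beta=\pm\epsilon$, a piece that corresponds to a zero of $g$ has
$|P|<3\epsilon/2$ throughout, and so it is kept. By the claim with
$\beta=\pm16\epsilon$, on a piece that is kept we have
$|g|\le17\epsilon\le2^{-2\nu}$. Let $A_{2\nu}$ be the union of the kept pieces, in
the original variable. Since $k=O(\nu)$, the work on this interval is $\tO(w\nu)$,
and it produces $O(w)$ pieces with endpoints of $\tO(\nu)$ bits.
\end{proof}

\section{Nearly linear-time computability for symmetric $d$-qubits}\label{sec:main}

Put $L=e+\lceil C\log d\rceil$, with $C$ large. The \emph{scales} are the numbers
$\ell=2^i\ell_0$, $i\ge0$, that do not exceed $\min(10^{-3},\sqrt{L/d})$, where
$\ell_0=10^{-3}d^{-1/2}$. There are $O(\log d)$ scales, and the largest is denoted
by $\ell_1$. We use small absolute constants
$\varepsilon_1\gg\varepsilon_2\gg\varepsilon_3$, which are chosen in this order in
the proof of Lemma \ref{lem:ridge}. Two lemmas prepare the main theorem.

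\begin{lemma}\label{lem:cells}
In $\tO(dL)$ bit operations one can find $O(d)$ pairs $(p,\ell)$, called cells,
where $p\in\hC$ and $\ell$ is a scale, such that:
\begin{enumerate}
\item $h(p)\ge M/4$, and in a chart centered at $p$ the polynomial $\phi$ has no
zero in $|z|\le\ell$.
\item If $\ell<\ell_1$, then $B(p,17\ell)$ meets $X$.
\item Every maximum point of $h$ is within distance $2\varepsilon_3\ell$ of $p$
for some cell $(p,\ell)$.
\item For each scale $\ell$, every point lies in $O(1)$ of the balls
$B(p,21\ell)$. In particular, there are $O(1+d/L)$ cells of scale $\ell_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an $\varepsilon_3\ell_0$-net of $\hC$ with $O(d)$ points, and evaluate $h$ on
it to $L$ bits by Lemma \ref{lem:eval}. Call a point \emph{high} if its computed
value is at least half of the largest one. By \eqref{eq:growth}, a net point
nearest to a maximum point has $h\ge0.99M$ and is high. So every high point has
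$h\ge M/4$.

We next describe a test for a high point $p$ and a scale $\ell$, in a chart
centered at $p$. It accepts if $\phi$ has no zero in $|z|<8\ell$, and it rejects if
$\phi$ has a zero in $|z|\le\ell$. By \eqref{eq:growth}, the function
$G(t)=\phi(4\ell t)/\phi(0)$ is bounded on $D(0,2)$ by $A=4\exp(32d\ell^2)$. Use (I)
and (F) to find a factored polynomial $\widetilde P$ with
$|G-\widetilde P|\le A^{-10}$ on the closed unit disc. Accept if and only if
$\widetilde P$ has no root in $D(0,1)$.

If $G$ has no zero in $D(0,2)$, then Harnack's inequality gives $|G|\ge A^{-2}$ on
$D(0,1)$, and the test accepts. If the test accepts, the same inequality gives
$|\widetilde P|\ge1/(32A^2)$ on $|t|\le1/2$, so $G$ has no zero there. As
$\log A=O(d\ell^2)=O(L)$, the test uses $O(d\ell^2)$ values of $f$ at unit vectors,
to $O(L)$ bits, and $\tO(d\ell^2L)$ further bit operations.

For each scale $\ell$, use square grids in two opposite charts to divide $\hC$ into
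$O(\ell^{-2})$ boxes of diameter at most $\varepsilon_3\ell$, so that a ball of
radius $21\ell$ meets $O(1)$ boxes. In each box that contains high points, choose
one as its representative and test it. By Lemma \ref{lem:eval} all the tests
together cost $\tO(dL)$. By \eqref{eq:growth} every test of scale $\ell_0$ accepts.

For each high point $q$, let $\ell$ be the largest scale at which the
representative $p$ of the box of $q$ is accepted. The cells are the distinct pairs
$(p,\ell)$ obtained in this way. Parts 1, 3 and 4 are now clear. If $\ell<\ell_1$,
the representative $p'$ of the box of $q$ at scale $2\ell$ was rejected. So $X$
meets $B(p',16\ell)$. Since $\rho(p,p')\le3\varepsilon_3\ell$, part 2 follows.
\end{proof}

\begin{lemma}\label{lem:ridge}
In $\tO(dL)$ bit operations one can discard some cells, and choose for each
remaining cell $Q=(p,\ell)$ a chart centered at $p$, so that the following holds.
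For each remaining cell there are an admissible function $g=g_Q$ and a holomorphic
function $Z=Z_Q$ on $D(0,16)$ such that:
\begin{enumerate}
\item For real $t$, $\ \frac{\rd}{\rd t}\ln h(Z(t))=\frac12d\ell^2g(t)$.
\item Every maximum point of $h$ equals $Z_Q(t)$ for some remaining cell $Q$ and
some $t\in(-1,1)$.
\item For an absolute constant $c'\in(0,1)$, the map $H$ is holomorphic and $O(1)$
on $D(0,2c'\ell)$, and $|Z|<c'\ell$. The set $Z(D(0,1))$ contains a disc of radius
$c\ell$. Furthermore,
\begin{equation}\label{eq:compare}
\Delta(Z(t))\asymp|H(Z(t))-Z(t)|\asymp\ell\,|g(t)|\qquad\text{for }|t|<16 .
\end{equation}
\item Any $K$ values of the functions $g_Q$ and $Z_Q$ in the closed unit disc can
be computed to $O(L)$ bits in $\tO((d+K)L)$ bit operations.
\end{enumerate}
\end{lemma}

\begin{proof}
For complex $x,y$ put $z=\ell(x+\bi y)$, $w=\ell(x-\bi y)$ and
\[
u(x,y)=\frac1{d\ell^2}\Big(\ln\frac{\phi(z)}{\phi(0)}
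+\ln\frac{\bar\phi(w)}{\bar\phi(0)}-d\ln(1+zw)\Big).
\]
For real $x,y$ this equals $2\ln(h(z)/h(0))/(d\ell^2)$. On $|z|\le\ell$ the
function $\ln(\phi/\phi(0))$ is holomorphic, and its real part is at most
$\ln4+d\ell^2/2=O(d\ell^2)$. By the Borel--Carath\'eodory inequality its modulus is
$O(d\ell^2)$ on $|z|\le\ell/2$. So $u$ is holomorphic and $O(1)$ for
$|x|,|y|\le1/4$.

At the origin $u_{xx}+u_{yy}=-4$. Computing both derivatives within $1/4$, and
replacing $z$ by $\bi z$ if necessary, we arrange that $u_{yy}(0,0)\le-1$. Choose
$\varepsilon_1$ so that $|u_{yy}-u_{yy}(0,0)|\le1/10$ for $|x|,|y|\le\varepsilon_1$.
By an approximate comparison, discard the cell if $|\nabla u(0,0)|>\varepsilon_2$,
and keep it if $|\nabla u(0,0)|\le\varepsilon_2/2$. In between, either decision is
allowed. In the estimates below that involve $\varepsilon_2$, the implied constants
do not depend on it, and we take it sufficiently small.

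For a remaining cell and $|x|<16\varepsilon_2$ we have $u_y(x,0)=O(\varepsilon_2)$.
So $y\mapsto y-u_y(x,y)/u_{yy}(0,0)$ is a contraction of the disc
$|y|\le\varepsilon_1$. Its fixed point $\gamma(x)$ is the only zero of
$u_y(x,\cdot)$ in that disc. It is holomorphic in $x$, real for real $x$, and
$O(\varepsilon_2)$. Define
\[
Z(t)=\ell\big(\varepsilon_2t+\bi\gamma(\varepsilon_2t)\big),\qquad
g(t)=\frac{\rd}{\rd t}\,u\big(\varepsilon_2t,\gamma(\varepsilon_2t)\big)
=\varepsilon_2\,u_x\big(\varepsilon_2t,\gamma(\varepsilon_2t)\big).
\]
Then $g$ is admissible and part 1 holds.

\emph{2.} In the cell given by part 3 of Lemma \ref{lem:cells}, a maximum point
has real coordinates $x,y=O(\varepsilon_3)$, and $\nabla u(x,y)=0$. If
$\varepsilon_3$ is small compared with $\varepsilon_2$, then this cell is kept,
$|x|<\varepsilon_2$, and $y=\gamma(x)$.

\emph{3.} On $|z|\le\ell/4$ we have $\phi'/\phi=O(d\ell)$. By \eqref{eq:r}, on a
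disc $|z|\le c\ell$ the function $r$ is holomorphic, with $r=O(\ell)$, $r'=O(1)$
and $r''=O(1/\ell)$. Also
\begin{equation}\label{eq:uz}
\ell^2u_z=\frac{r(z)-w}{(1+zr(z))(1+zw)},\qquad
\ell^2u_w=\frac{\bar r(w)-z}{(1+w\bar r(w))(1+zw)}.
\end{equation}
In particular $r(0)=O(\varepsilon_2\ell)$. So $H=\bar r\circ r$ is holomorphic and
$O(\ell)$ on a disc $D(0,2c'\ell)$, where $c'$ does not depend on $\varepsilon_2$.
We have $Z=O(\varepsilon_2\ell)$, so $|Z|<c'\ell$. Since $\gamma'(0)$ is real,
$|Z'(0)|\ge\varepsilon_2\ell$. These two bounds show that $Z(D(0,1))$ contains a
disc of radius $c\ell$.

Now let $y=\gamma(x)$. Since $u_y=\bi\ell(u_z-u_w)=0$, we have
$u_z=u_w=u_x/(2\ell)$. By \eqref{eq:uz}, both $r(z)-w$ and $\bar r(w)-z$ are of the
form $\frac12\ell u_x(1+O(\varepsilon_2))$. Therefore
\[
H(z)-z=\big(\bar r(r(z))-\bar r(w)\big)+\big(\bar r(w)-z\big)
=\tfrac12\ell u_x\big(1+\bar r'(0)+O(\varepsilon_2)\big).
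\]
Differentiating \eqref{eq:uz} gives $u_{yy}(0,0)=-2\Re(1+r'(0)-r(0)^2)$. So the
last factor above is $O(1)$ and has real part at least $1/4$. This proves
\eqref{eq:compare}.

\emph{4.} Newton's method for $u_y(x,\cdot)$, started at $0$, converges
quadratically to $\gamma(x)$. Indeed $|u_{yy}|\ge0.9$, $u_{yyy}=O(1)$ and
$\gamma=O(\varepsilon_2)$. So $O(\log L)$ steps with $O(L)$ bits suffice. Each step
needs $\phi,\phi',\phi''$ at $z$ and at $\bar w$. On $|z|\le\ell/2$, both $|\phi|$
and $(1+|z|^2)^{d/2}$ lie between $2^{-O(L)}$ and $2^{O(L)}$. Using difference
quotients, a step therefore needs $O(1)$ values of $f$ at unit vectors, to $O(L)$
bits. We perform each step for all $K$ arguments together, by Lemma
\ref{lem:eval}. The derivatives of $u$ at the centers of the cells are found in
the same way.
\end{proof}

From now on, a cell means a remaining cell. The following estimate is proved in
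\S\ref{sec:flat}.

\begin{prop}\label{prop:flat}
There is an absolute constant $C_0$ such that:
\begin{enumerate}
\item Either there are at most $C_0\log d$ cells of scale less than $\ell_1$, or
the sum of $m(g_Q)$ over these cells is $O(d\log^4d)$.
\item For every cell, $\sup_{|t|<16}|g_Q|\le2^{b_0}\max_{|t|\le1}|g_Q|$, where
$b_0=\lceil C_0d\log^3d\rceil$.
\end{enumerate}
\end{prop}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $e\ge1$.
\begin{enumerate}
\item There is a deterministic algorithm that computes $\|\cS\|_\sigma$ with
precision $e$, for every $\cS\in\rS^d\C^2$ with $1/2\le\|\cS\|\le1$, in $\tO(de)$
bit operations. In particular, the geometric measure of entanglement of a
symmetric $d$-qubit can be computed to $e$ bits at this cost.
\item For a nonzero $\cS\in\rS^d\C^2$ given by its $d+1$ distinct entries, which
are Gaussian integers of $\tau$ bits, the cost is $\tO(d(\tau+e))$.
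\item For $e\ge C\log d$, every deterministic algorithm for the problem in part 1
needs at least $cde$ bit operations.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{1.} Construct the cells. Call a cell \emph{special} if it has scale $\ell_1$.
If there are at most $C_0\log d$ other cells, call them special too. There are
$O(d/L+\log d)$ special cells. By part 1 of Proposition \ref{prop:flat}, the sum of
$m(g_Q)$ over the cells that are not special is $\tO(d)$. So if $L\le d$, then
\begin{equation}\label{eq:total}
\sum_Q\min(m(g_Q),L)=\tO(d).
\end{equation}

If $L>d$, there are $O(\log d)$ special cells, and we first rescale their
functions. Let $g$ be one of these, and let $k$ be a power of two in $(b_0,2b_0]$.
Let $\sigma$ be the maximum of $|g|$ at the $k$-th roots of unity. By (I) and part
2 of Proposition \ref{prop:flat},
\[
\max_{|t|\le1}|g|\le k\sigma+\tfrac12\max_{|t|\le1}|g|,\qquad\text{hence}\qquad
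\sigma\le\max_{|t|\le1}|g|\le2k\sigma .
\]
Compute $\sigma'$ with $|\sigma-\sigma'|\le2^{-L}/(8k)$, at cost $\tO(dL)$. If
$\sigma'\le2^{-L}/(4k)$, then $|g|\le2^{-L}$ on $[-1,1]$. In that case we assign
the single interval $[-1,1]$ to the cell, and omit the cell from
\eqref{eq:total}. Otherwise we divide $g$ by $\min(1,6k2^{b_0}\sigma')$. The new
function is admissible, is at least as large as $g$ in modulus, and has flatness
at most $b_0+\log(12k)=\tO(d)$. The divisor is at least $2^{-O(L)}$, so part 4 of
Lemma \ref{lem:ridge} applies to the new function. With these functions
\eqref{eq:total} holds again.

Run the algorithm of Lemma \ref{lem:zoom} simultaneously for all the cells in
\eqref{eq:total}. Each of the $O(\log L)$ rounds asks for $\tO(d)$ values, and so
costs $\tO(dL)$ by part 4 of Lemma \ref{lem:ridge}. In all we obtain $\tO(d)$
intervals. In each cell they cover the zeros of the original function $g_Q$ in
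$(-1,1)$, and $|g_Q|\le2^{-L}$ on them. For one endpoint $t$ of each interval,
compute $Z_Q(t)$ and $h(Z_Q(t))$ to $L$ bits. Return the largest value, together
with a vector that represents the corresponding point.

By parts 1 and 2 of Lemma \ref{lem:ridge}, a maximum point of $h$ has the form
$Z_Q(t_*)$, with $t_*\in(-1,1)$ and $g_Q(t_*)=0$. So $t_*$ lies in one of the
intervals. On this interval $\ln h(Z_Q(t))$ varies by at most $d2^{-L}$. Since
$M\ge1/(2\sqrt{d+1})$, the choice of $L$ gives precision $e$. The total cost is
$\tO(dL)=\tO(de)$. For the geometric measure, use precision $2e+O(1)$.

\emph{2.} The amplitudes are the entries multiplied by $\binom dk^{1/2}$. They can
be computed, normalized and rounded to $O(L)$ bits in $\tO(d(\tau+L))$ bit
operations. The rounding is harmless, as the spectral norm of the error is at most
its Hilbert--Schmidt norm.

\emph{3.} This is Proposition \ref{prop:lower} with $N=d+1$.
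\end{proof}

\section{The nearly exceptional cases}\label{sec:flat}

In this section we prove Proposition \ref{prop:flat}. By \eqref{eq:compare}, in a
cell of large flatness $H$ is close to the identity. Locally, then, $\cS$ resembles
a member of the exceptional family of \cite{FW16}. We show that this cannot happen
in many cells.

Put $\kappa=C_1d^3$ and $\Lambda=\log\kappa$, where the absolute constant $C_1$ is
chosen large after $\varepsilon_1,\varepsilon_2,\varepsilon_3$. Call a path
\emph{long} if its chordal diameter is at least $\kappa^{-100}$. We shall twice use
the following consequence of the maximum principle.
\begin{itemize}
\item[(M)] If $v$ is holomorphic on $D(z,s)$ and $|v(z)|>\epsilon$, then
$|v|>\epsilon$ on some path in $D(z,s)$ from $z$ to the circle of radius $0.9s$.
\end{itemize}

\begin{defn}
A cell $Q=(p,\ell)$ has a \emph{$(b,\tau)$-gap} if $\Delta\le2^{-b-\tau}$ on
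$Z_Q(D(0,1))$, and $\Delta\ge2^{-b}$ on a long path in $B(p,20\ell)$.
\end{defn}

The next lemma combines Theorem \ref{thm:fix} with the classical length--area
method.

\begin{lemma}\label{lem:gap}
Let $b\ge102\Lambda$ and $\tau\ge6$. The number of cells that have a
$(b,\tau)$-gap is $O(d\Lambda^3/\tau)$.
\end{lemma}

\begin{proof}
If $H$ is constant or is the identity, no cell has a gap. In the other cases it
suffices to prove the bound $O(d\Lambda^2/\tau)$ for the cells of one scale $\ell$
with centers in one hemisphere. Choose a chart in which their balls $B(p,21\ell)$
lie in $|z|\le2$, and in which $H(\infty)\ne\infty$. Put $v=H-z$. For $|z|\le2$ we
have $\Delta\le|v|$, and also $|v|\le8\Delta$ if $\Delta\le2^{-b}$.

Let $V$ consist of $0$, $H(\infty)$ and the finite critical values of $H$, so that
$|V|=O(d)$. Let $\Pi$ consist of $V$ and the finite zeros and poles of $v$. The
function $v$ has $O(d^2)$ zeros and poles, counted with multiplicity. Put
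\[
\Omega=\{z:\ |z|\le2,\ \dist(z,\Pi)\ge\kappa^{-101},\
2^{-b-\tau}<|v(z)|<2^{-b}\}.
\]
On $\Omega$ we have $|v'/v|=O(d^2\kappa^{101})$ and $|v|<\kappa^{-102}$, hence
$|v'|\le1/10$.

A solution $z\in\Omega$ of $v(z)=\zeta$ is a fixed point of $G=H-\zeta$, and its
distance from $V-\zeta$ lies in $[\kappa^{-102},3]$. For $a\in V$, the point
$a-\zeta$ is fixed by $G$ only if $H(a-\zeta)=a$, which happens for finitely many
$\zeta$. For all other $\zeta$, Theorem \ref{thm:fix} applies to $G$ and $V-\zeta$,
and shows that there are $O(d\Lambda)$ solutions. Changing variables in the area
integral, we get
\begin{equation}\label{eq:energy}
\int_\Omega\Big|\frac{v'}v\Big|^2
\le Cd\Lambda\int_{2^{-b-\tau}<|\zeta|<2^{-b}}\frac1{|\zeta|^2}
=O(d\Lambda\tau).
\end{equation}

We claim that, for a cell with a gap, the part of this integral over
$B(p,21\ell)$ is at least $c\tau^2/\Lambda$. Let $U$ be the function $-\log|v|$,
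truncated to the range $[b,b+\tau/2]$. Then $U=b$ on the long path, and
$U=b+\tau/2$ on a disc $D\subset B(p,20\ell)$ of radius $c\ell$. Let $z_0$ be a
point of the path, and put $\sigma=\kappa^{-100}/4$. Every circle $|z-z_0|=s$ with
$s\in[\sigma,2\sigma]$ meets the path.

Call such a circle, or a ray $\{z_0+s\exp(\bi\theta):s\ge\sigma\}$, \emph{good} if
it stays at distance at least $\kappa^{-101}$ from $\Pi$. The proportion of radii
$s$, and of directions $\theta$, that are not good is $O(d^2/\kappa)$. The rays
that meet $D$ at distance more than $2\sigma$ from $z_0$ form a set of directions
of measure at least $c$. As $C_1$ is large, at least half of the circles and half
of these rays are good.

Suppose first that $U$ exceeds $b+\tau/4$ somewhere on every good circle. By the
Cauchy--Schwarz inequality, the integral of $|\nabla U|^2$ along each of these
circles is at least $c\tau^2/s$. So its area integral over their union is at least
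$c\tau^2$.

Suppose next that $U\le b+\tau/4$ on some good circle. On each good ray from this
circle to $D$, the function $U$ grows by at least $\tau/4$. Hence on this segment
\[
\int|\nabla U|^2\,s\,\rd s\ge\frac{\tau^2}{16\ln(4/\sigma)}
\ge\frac{c\tau^2}{\Lambda},
\]
and we integrate over the directions.

All these circles and segments lie in $B(p,21\ell)$, which is a Euclidean disc. On
them $|\nabla U|\le2|v'/v|$, and $\nabla U=0$ almost everywhere outside $\Omega$.
This proves the claim. The lemma follows from \eqref{eq:energy} and part 4 of
Lemma \ref{lem:cells}.
\end{proof}

To produce gaps we need long paths on which $\Delta$ is not too small. We find one
near every zero of $f$, unless the zeros are placed almost as in a Dicke state.

\begin{lemma}\label{lem:dicke}
Let $a\in X$. Assume that $B(a,2/\kappa)$ contains no long path on which
$\Delta\ge\kappa^{-102}$. Then every point of $X$ is within distance $1/\kappa$ of
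$a$ or of its antipode.
\end{lemma}

\begin{proof}
We may assume that $|X|\ge2$, so that $r$ is not constant. Use a chart centered at
$a$. Put $\omega=1/r$ and $\psi(\zeta)=\zeta^d\bar\phi(1/\zeta)$. A zero $\zeta$ of
$\psi$ corresponds to the zero $1/\bar\zeta$ of $f$. From \eqref{eq:r} and its
conjugate we obtain
\begin{equation}\label{eq:logder}
\frac{\phi'}{\phi}(z)=\frac d{z+\omega(z)},\qquad
\frac{\psi'}{\psi}(\omega(z))=\frac d{H(z)+\omega(z)}.
\end{equation}
We shall show that $\omega$ is almost affine on a small circle about $0$, and then
integrate these two identities.

Let $\epsilon=2\kappa^{-100}$. Let $\mathcal N$ be the union of the open discs of
radius $\epsilon$ about the finite poles of $H$, of which there are at most $d^2$.
By (M) and the hypothesis,
\begin{equation}\label{eq:near}
|H(z)-z|\le\epsilon\qquad\text{on }
\mathcal D=\{|z|\le1/\kappa\}\setminus\mathcal N .
\end{equation}

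Let $p$ be a maximum point of $h$. By \eqref{eq:growth}, $\rho(p,a)\ge cd^{-1/2}$.
In a chart centered at $p$ we have $r(0)=0$, and by \eqref{eq:r} and
\eqref{eq:growth} also $r=O(d^{-1/2})$ on $|z|\le cd^{-1/2}$. By the Schwarz lemma,
$T$ maps $B(p,1/\kappa)$ into $B(p,C/\kappa)$. Together with \eqref{eq:near}, this
shows that $T(\mathcal D)$ misses $B(p,1/\kappa)$. Return to the chart centered at
$a$. Since $T=1/\overline{\omega(z)}$, there is a rotation $\varphi$ of $\hC$ such
that $G=\varphi\circ\omega$ satisfies $|G|\le\kappa$ on $\mathcal D$.

Choose a circle $|z|=s_1\in[1/(2\kappa),1/\kappa]$ that misses the closure of
$\mathcal N$. Choose also $s\in[\kappa^{-30},2\kappa^{-30}]$ so that the circle
$\Gamma=\{|z|=s\}$ is at distance at least $3s/\kappa$ from $X$ and from the poles
of $H$. Both choices are possible, since only $O(d^2)$ points must be avoided. Let
$\Gamma'$ be the $(s/\kappa)$-neighborhood of $\Gamma$.

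Apply Cauchy's formula to $G$ on $D(0,s_1)\setminus\overline{\mathcal N}$. At a
point of $\Gamma'$, the boundary of $\mathcal N$ contributes
$O(d^2\epsilon\kappa^2/s)=O(s^2)$. The outer circle contributes a function that is
holomorphic and bounded by $2\kappa$ on $|z|\le1/(4\kappa)$. Hence
\[
G(z)=G_0+G_1z+O(\kappa^3s^2)\quad\text{on }\Gamma',\qquad G_1=O(\kappa^2).
\]

Let $k\ge1$ be the number of zeros of $\phi$ inside $\Gamma$, with multiplicity. By
the argument principle, $|\phi'/\phi|\ge1/s$ at some $z_1\in\Gamma$. By
\eqref{eq:logder}, $|\omega(z_1)|\le(d+1)s$. As $\varphi^{-1}$ preserves $\rho$, it
is bounded by $1$ on $D(G(z_1),1/2)$. Expanding it at $G(z_1)$, and then using
Cauchy's inequality, we find constants $\alpha=O(\kappa^2s)$ and
$\lambda=O(\kappa^2)$ such that
\begin{equation}\label{eq:affine}
\omega=\alpha+\lambda z+O(\kappa^4s^2)\ \text{ on }\Gamma',\qquad
\omega'=\lambda+O(\kappa^5s)\ \text{ on }\Gamma .
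\end{equation}

On $\Gamma$ we have $|z+\omega|=d/|\phi'/\phi|\ge\dist(z,X)\ge s/\kappa$. So
\eqref{eq:logder} and \eqref{eq:affine} give
\[
k=\frac d{2\pi\bi}\oint_\Gamma\frac{\rd z}{\alpha+(1+\lambda)z}+O(\kappa^7s).
\]
The main term is $0$ or $d/(1+\lambda)$. Since $k\ge1$, it is the latter. Thus
\[
\lambda k=d-k+O(\kappa^9s).
\]
By \eqref{eq:logder}, \eqref{eq:near} and \eqref{eq:affine}, the winding number of
$\psi\circ\omega$ along $\Gamma$ is
\[
\frac d{2\pi\bi}\oint_\Gamma\frac{\omega'\,\rd z}{H+\omega}
=\frac{\lambda d}{2\pi\bi}\oint_\Gamma\frac{\rd z}{z+\omega}+O(\kappa^7s)
=\lambda k+O(\kappa^7s).
\]
Being an integer, it equals $d-k$.

If $k=d$ we are done. Otherwise $|\lambda|\ge1/(2d)$, and \eqref{eq:affine} shows
that $\omega$ is injective on $\Gamma$. Then $\omega(\Gamma)$ is a Jordan curve
within distance $O(\kappa^2s)$ of $0$, and it encloses $d-k$ zeros of $\psi$. These
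give $d-k$ zeros of $f$ within distance $1/\kappa$ of $\infty$, the antipode of
$a$. All $d$ zeros are now accounted for.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
\emph{1.} Suppose that $X$ lies within distance $1/\kappa$ of two points. By parts
2 and 4 of Lemma \ref{lem:cells}, there are $O(1)$ cells of each scale less than
$\ell_1$. This is the first alternative.

Otherwise, let $Q=(p,\ell)$ be a cell with $\ell<\ell_1$. The ball $B(p,17\ell)$
meets $X$. By Lemma \ref{lem:dicke}, $B(p,20\ell)$ contains a long path on which
$\Delta\ge\kappa^{-102}$. If $m(g_Q)\ge2\tau$ and $\tau\ge103\Lambda$, then by
\eqref{eq:compare} the cell has a $(102\Lambda,\tau)$-gap. By Lemma \ref{lem:gap}
there are $O(d\Lambda^3/\tau)$ such cells. In particular there are none if
$\tau>Cd\Lambda^3$. Summing over the dyadic ranges of $m(g_Q)$ above $206\Lambda$
gives $O(d\Lambda^4)$. The $O(d)$ cells of smaller flatness contribute
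$O(d\Lambda)$.

\emph{2.} We may assume that $A=\sup_{|t|<16}|g_Q|$ is positive. By
\eqref{eq:compare}, $|H(z)-z|>c\ell A$ at some point of $D(0,c'\ell)$. By part 3 of
Lemma \ref{lem:ridge} and (M), there is a long path in $B(p,20\ell)$ on which
$\Delta\ge c\ell A$. Define $b\ge102\Lambda$ by $2^{-b}=\kappa^{-102}A$. Then
$\Delta\ge2^{-b}$ on this path, while $\Delta\le\kappa2^{-m(g_Q)}$ on
$Z_Q(D(0,1))$. So $Q$ has a $(b,\tau)$-gap for every $\tau\le m(g_Q)-\Lambda-b$.
By Lemma \ref{lem:gap} this forces $m(g_Q)-b=O(d\Lambda^3)$. Hence
$m(g_Q)+\log A=O(d\Lambda^3)$, which is the assertion.
\end{proof}

\section{Symmetric tensors in more than two variables}\label{sec:n}

For $n>2$ the reduction to one real variable is not available. Local
approximation alone still gives the optimal exponent of $d$. In this section the
implied constants depend on $n$, except in exponents.

\begin{theorem}\label{thm:n}
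Fix $n\ge2$. There is a deterministic algorithm that computes $\|\cS\|_\sigma$
with precision $e$, for every $\cS\in\rS^d\C^n$ with $1/2\le\|\cS\|\le1$, in
\[
O\big(d^{n-1}(e+\log d)^{Cn}\big)
\]
bit operations, where $C$ is an absolute constant. The exponent $n-1$ cannot be
lowered.
\end{theorem}

\begin{proof}
The last statement follows from Proposition \ref{prop:lower} with $e\asymp\log d$.
Put $q=n-1$, and let $L=e+O(\log d)$ be sufficiently large. As $M^2\ge1/(4N)$, it
suffices to maximize $|f|^2$ on the unit sphere within $O(2^{-L})$. We treat
separately the $n$ choices of a coordinate of largest modulus. For the first
coordinate, put $\phi(z)=f(1,z)$ for $z\in\C^q$. We must maximize
\[
F(s,\theta)=\frac{\phi(z)\bar\phi(w)}{(1+\sum_jz_jw_j)^d},\qquad
z_j=s_j\exp(\bi\theta_j),\quad w_j=s_j\exp(-\bi\theta_j),
\]
over $s\in[0,1]^q$ and $\theta\in[0,2\pi]^q$.

\emph{1. Approximation.} For $z,w\in\C^q$, Lagrange's identity gives
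\[
\Big|1+\sum z_jw_j\Big|^2\ge(1+\|z\|^2)(1+\|w\|^2)(1-\|z-\bar w\|^2).
\]
Also $|\phi(z)|\le(1+\|z\|^2)^{d/2}$. Hence $|F|\le2$ at all complex $(s,\theta)$
with $\|z-\bar w\|^2\le1/(2d)$. Divide each of the $2q$ coordinate intervals into
$J$ equal parts, where $J\asymp\sqrt d$ is a sufficiently large power of two. This
gives $O(d^q)$ boxes. When a box is rescaled to $[-1,1]^{2q}$, the function $F$ is
holomorphic and bounded by $2$ on the polydisc of radius $4$. So its interpolant
on a product of Chebyshev grids, with $O(L)$ nodes in each variable, is within
$2^{-L}$ of $F$ on the box. Given the values at the nodes to $O(L)$ bits, we
compute this polynomial, with coefficients of $O(L)$ bits, in $O(L^{Cn})$ bit
operations.

\emph{2. Evaluation.} There are $O((JL)^q)$ nodes $s$. For each of them, the nodes
$\theta$ form $O(L^q)$ translates of the grid $(2\pi/J)\mathbb Z^q$. For real
arguments,
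\[
F=\Big|\sum_{k}a_k\beta_k(s)\exp(\bi k\cdot\theta)\Big|^2 ,
\]
where $k\in\mathbb Z^q$ runs over the exponents of $z$, and the numbers
$\beta_k(s)^2$ form a multinomial distribution with $d$ trials. By Hoeffding's
inequality and the Cauchy--Schwarz inequality, to obtain $O(L)$ bits we need only
the $O((dL)^{q/2})$ indices $k$ within distance $O(\sqrt{dL})$ of the mean. Each
term costs $\tO(L)$ in floating point arithmetic, once the factorials have been
tabulated. For one $s$ and one translate, we collect the terms according to $k$
modulo $J$ and apply a fast Fourier transform of size $J^q$. The total cost of all
the values is $O(d^qL^{Cn})$.

\emph{3. Maximization.} By Renegar's theorem \cite{Ren92}, the solvability of $K$
polynomial inequalities of degree at most $D\ge2$ in $2q$ real variables, with
integer coefficients of $b$ bits, can be decided in $\tO(b)(KD)^{O(q)}$ bit
operations. For each box, $O(L)$ steps of bisection on the value find the maximum
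of its polynomial within $2^{-L}$. Then $O(L)$ bisections of the box locate, within
distance $2^{-L}$, a point where the polynomial is within $2^{-L}$ of its maximum.
Each step is a decision problem with $K=O(1)$ and $D,b=O(L)$. So a box costs
$O(L^{Cn})$. Since $F$ is $O(1)$-Lipschitz in the rescaled variables, the best of
the points found maximizes $F$ within $O(2^{-L})$.
\end{proof}

We do not know whether the bound $\tO(d^{n-1}e)$, which Theorem \ref{thm:main}
gives for $n=2$, holds for any $n>2$.

\end{document}
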